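\documentclass[11pt]{amsart}
\usepackage[top=1in, bottom=1in, left=1.3in, right=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Jhat}{\widehat{J}}

\title[Zeta function and entropy via first returns]{Zeta function and entropy of non-archimedean subhyperbolic maps via first returns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hsia, Nie and Wu proved that a subhyperbolic rational map with compact Julia set, over a complete non-archimedean field of characteristic $0$, has a rational Artin-Mazur zeta function with cyclotomic numerator. They also proved that, for a discrete valuation, the entropies of these maps are exactly the logarithms of the weak Perron numbers. We give short proofs of both theorems. We pass to the first return map outside a neighborhood of the critical orbits and count its branches by solving monomial equations. Each weak Perron number is then realized by an explicit hyperbolic polynomial.
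\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

When a dynamical system is modeled on a finite graph, both its zeta function and its entropy can be read from one integer matrix. This paper gives a short route to such a graph for subhyperbolic rational maps over non-archimedean fields.

The zeta function of Artin and Mazur \cite{AM} is rational for Axiom A diffeomorphisms, by Manning \cite{Man}, and for complex rational maps, by Hinkkanen \cite{Hin}. The entropies of postcritically finite interval maps were determined by Thurston \cite{Thu}. In $p$-adic dynamics, Fan, Liao, Wang and Zhou \cite{FLWZ} coded transitive weak repellers by subshifts of finite type, and Fan, Liao, Nie and Wang \cite{FLNW} coded subhyperbolic Julia sets by Markov shifts with countably many states. Hsia, Nie and Wu \cite{HNW} reduced the coding to finitely many states and obtained the two theorems below. Their coding was later applied to Ruelle zeta functions by Jiang and Wu \cite{JW}.

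Let $K$ be a field, complete for a nontrivial non-archimedean absolute value $|\cdot|$, and let $\phi\in K(z)$. All rational maps that we iterate have degree at least $2$, and $\phi^n$ is the $n$-th iterate. The \emph{Fatou set} is the largest open subset of $\PP^1(K)$ on which the iterates are equicontinuous for the spherical metric. Its complement is the \emph{Julia set} $\Jcal(\phi,K)$. A point is \emph{critical} if the derivative of $\phi$, in local coordinates, vanishes there. The map is \emph{hyperbolic} if $\Jcal(\phi,K)$ contains no critical point, and \emph{subhyperbolic} if each critical point in $\Jcal(\phi,K)$ has a finite forward orbit. Writing $\mathrm{Fix}^*(K,\phi^n)$ for the set of repelling fixed points of $\phi^n$ in $\PP^1(K)$, put
$$\zeta_\phi(K,t):=\exp\left(\sum_{n\ge1}\#\mathrm{Fix}^*(K,\phi^n)\,\frac{t^n}{n}\right).$$

\begin{theorem}[{\cite[Theorem 1.1]{HNW}}]\label{thm:zeta}
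Suppose that $K$ has characteristic $0$, that $\phi\in K(z)$ is subhyperbolic, and that $\Jcal(\phi,K)$ is compact and nonempty. Then $\zeta_\phi(K,t)$ is a ratio of coprime elements of $\ZZ[t]$ whose numerator is a (possibly empty) product of cyclotomic polynomials.
\end{theorem}

No assumption is made on the residue field or on the value group. Compactness cannot be dropped, see \cite[Appendix A]{HNW2}.

Let $\hh(\phi,K)$ be the topological entropy of $\phi$ on $\Jcal(\phi,K)$; the empty system has entropy $0$. A positive real algebraic integer $\lambda$ is a \emph{weak Perron number} if none of its conjugates has modulus greater than $\lambda$. This is the same as asking that some power of $\lambda$ be a Perron number, that is, strictly larger in modulus than its other conjugates.

\begin{theorem}[{\cite[Theorem 1.2]{HNW}}]\label{thm:entropy}
Suppose that $K$ has characteristic $0$ and is discretely valued. A real number is a weak Perron number if and only if it equals $\exp(\hh(\phi,K))$ for some subhyperbolic $\phi\in K(z)$ with compact Julia set.
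\end{theorem}

Our proof shows in addition that $\phi$ can always be taken to be a hyperbolic \emph{polynomial}.

The proof of Theorem \ref{thm:zeta} in \cite{HNW} builds an infinite Markov partition accumulating on the critical orbits. It then makes this partition invariant under a compatible system of local self-similarities, passes to the quotient, and determines which symbolic sequences lift back. We do not partition a neighborhood of the critical orbits at all. We delete it, and study the first return map to the remaining compact set. The long branches of this map, with return time $n$, are counted by equations $B_nu^d=v$, where $B_{n+s}=\lambda B_n$ for the multiplier $\lambda$ of a cycle of length $s$. The number of solutions $u\in K$ depends only on $B_n$ modulo $d$-th powers, so it is periodic in $n$. Any finite graph with the same counts can then serve as a model, with no geometric compatibility to check.

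For the realization in Theorem \ref{thm:entropy}, the argument of \cite{HNW} goes through admissible matrices, a piecewise linear model, and a gluing theorem of Nopal-Coello and P\'erez-Buend\'ia \cite{NP}. We replace these steps by the single formula \eqref{eq:poly}. Like \cite{HNW}, we start from Lind's theorem on non-negative integer matrices. Apart from it we quote only textbook facts, and no result of \cite{HNW} is used. We do not treat the axiomatic class of continuous maps that serves as an intermediate step there.

Several ideas are borrowed. The substitution $u\mapsto u/\lambda$ in Lemma \ref{lem:periodic} is a linearized form of the self-similarity in \cite[Definition 3.3]{HNW}, and the cyclotomic numerator comes from superfluous cycles of a graph, as it does there. Scaling disks of size proportional to the distance from a critical point appear in \cite{Ben,FLNW,HNW}, and charts adapted to critical orbits in \cite{BJR,JW}. Tracking the images of branches, and comparing entropies after discarding a negligible set, go back to Hofbauer \cite{Hof}. Building a graph from paths of prescribed lengths is standard in symbolic dynamics, see \cite{BL}. The large even power in \eqref{eq:poly} plays the role of the cut-off functions of \cite{NP} and \cite[\S4.2]{HNW}.

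\smallskip
\noindent\textbf{Outline.}
Background and a local normal form are in \S\ref{sec:pre}. We construct the graph and prove Theorem \ref{thm:zeta} in \S\ref{sec:rat}, and prove Theorem \ref{thm:entropy} in \S\ref{sec:ent}. A family of examples is computed in \S\ref{sec:ex}.

\section{Preliminaries}\label{sec:pre}

From now on $K$ has characteristic $0$. We collect local facts on rational maps in \S\ref{sec:maps}, and the results that we quote in \S\ref{sec:graphs}.

\subsection{Non-archimedean rational maps}\label{sec:maps}

A \emph{disk} is a set $D(a,r)=\{z\in K:|z-a|\le r\}$ with $r\in|K^\times|$. Disks are clopen, and two disks that meet are nested. A map $g$ is \emph{scaling} on a disk $D$, with \emph{ratio} $\kappa>0$, if $g(D)$ is a disk and $|g(x)-g(y)|=\kappa|x-y|$ on $D$. It is then scaling on each subdisk of $D$, and its inverse is scaling on $g(D)$.

\begin{lemma}\label{lem:scaling}
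If $g$ is scaling on $D$ with ratio $\kappa$, and $e:D\to K$ has Lipschitz constant less than $\kappa$, then $g+e$ is scaling on $D$ with ratio $\kappa$. In particular, an analytic map is scaling on all small disks around a non-critical point.
\end{lemma}

\begin{proof}
Distances are multiplied by $\kappa$, by the strong triangle inequality. If $D=D(a,r)$ and $y\in D(g(a)+e(a),\kappa r)$, then $z\mapsto g^{-1}(y-e(z))$ is a contraction of $D$, and its fixed point is a preimage of $y$. For the last assertion, take for $g$ the affine part of the Taylor series.
\end{proof}

To work in a single coordinate, fix $z_0\in K$ with $|z_0|>1$. Identify $\PP^1(K)$ with a bounded clopen set $\Omega\subset K$, by sending $z$ to itself if $|z|\le1$ and to $z_0+1/z$ otherwise. The spherical metric becomes $\min\{1,|x-y|\}$, and $\phi$ becomes a finite-to-one, locally analytic map $f:\Omega\to\Omega$. Let $J$ be its Julia set.

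\begin{lemma}\label{lem:julia}
The following hold.
\begin{enumerate}
\item $f(J)\subseteq J$. If $f(x)\in J$ and $x$ is not critical, then $x\in J$.
\item A periodic point belongs to $J$ if and only if it is repelling.
\item If all iterates of $f$ are scaling on a disk $D\subseteq\Omega$, then $D\cap J=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) holds because $f$ is continuous, and is a local homeomorphism at non-critical points. For (2), let $p$ have period $s$ and multiplier $\lambda=(f^s)'(p)$, and let $D$ be a small disk around $p$. If $|\lambda|\le1$, then $f^s$ is a $1$-Lipschitz self-map of $D$, so $p\notin J$. If $|\lambda|>1$, then each point of $D\setminus\{p\}$ leaves $D$ under iteration of $f^s$, so $p\in J$. In (3), the ratios of the iterates are at most $\operatorname{diam}\Omega/\operatorname{diam}D$, which gives equicontinuity on $D$.
\end{proof}

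Koenigs linearization makes $f$ monomial along any finite set of finite orbits in $J$.

\begin{lemma}\label{lem:monomial}
Let $S\subseteq J$ be finite, with $f(S)\subseteq S$. After conjugating $f$ by a locally bianalytic isometry of $\Omega$ that fixes $S$ pointwise, we have
\begin{equation}\label{eq:monomial}
f(p+u)=f(p)+b_pu^{m_p}\qquad\text{for $p\in S$ and $|u|$ small},
\end{equation}
where $b_p\in K^\times$ and $m_p$ is the local degree of $f$ at $p$.
\end{lemma}

\begin{proof}
We look for convergent series $h_p(p+u)=u+O(u^2)$, $p\in S$, such that
\begin{equation}\label{eq:h}
h_{f(p)}\circ f=b_p\cdot(h_p)^{m_p}\quad\text{near }p.
\end{equation}
Given $h_{f(p)}$, the left side is $b_pu^{m_p}(1+O(u))$ with $b_p\ne0$. In characteristic $0$ the last factor has a convergent $m_p$-th root $1+O(u)$, so \eqref{eq:h} can be solved for $h_p$.

Choose one point $p$ in each cycle of $S$, and let $s$ and $\lambda$ be its period and multiplier, so that $|\lambda|>1$. In the variable $u$, the local inverse of $f^s$ is $g(u)=\lambda^{-1}u(1+e(u))$ with $e(0)=0$. For the Gauss norm on a small disk we have $\|e\|<1$, and hence $\|e\circ g^k\|\le|\lambda|^{-k}$. Thus
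$$h_p(p+u):=u\prod_{k\ge0}\bigl(1+e(g^k(u))\bigr)$$
converges, and it satisfies $h_p\circ f^s=\lambda h_p$. Define the series at the other points of $S$ by solving \eqref{eq:h} backwards along orbits. Then \eqref{eq:h} also holds at a chosen point $p$. Indeed, the relations at the other points of its cycle show that $h_{f(p)}$ is a constant multiple of $h_p\circ f^{s-1}$.

By Lemma \ref{lem:scaling}, $z\mapsto p+h_p(z)$ is an isometry of a small disk around $p$ onto itself. These maps, extended by the identity outside the disks, form the required conjugacy.
\end{proof}

\subsection{Graphs, zeta functions and entropy}\label{sec:graphs}

Let $G$ be a finite directed graph, with loops and multiple edges allowed. Let $A$ be its adjacency matrix and $\Sigma_G$ the space of bi-infinite edge paths. The shift on $\Sigma_G$ has zeta function
$$\prod_{\text{periodic orbits }\gamma}(1-t^{\#\gamma})^{-1}=\det(I-tA)^{-1}.$$
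If $\Sigma_G\neq\emptyset$, this shift and its one-sided version have entropy $\log\rho(A)$, where $\rho(A)\geq1$ is the spectral radius, see \cite[Chapters 4 and 6]{LM}. By the Perron-Frobenius theorem $\rho(A)$ is an eigenvalue of $A$. So are its conjugates, and hence it is a weak Perron number. Lind's theorem \cite[Theorems 1 and 3]{Lind} is the converse: \emph{every weak Perron number is the spectral radius of a square matrix with non-negative integer entries.}

We also use the variational principle \cite[\S8.2]{Wal}: the topological entropy of a continuous self-map of a compact metric space is the supremum of the entropies of its ergodic invariant probability measures. Finally, such a map has the same topological entropy as its natural extension, the shift on the space of its bi-infinite orbits.

\section{Rationality of the zeta function}\label{sec:rat}

In this section $\phi$ satisfies the hypotheses of Theorem \ref{thm:zeta}, and $f$ and $J$ are as in \S\ref{sec:maps}.

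\subsection{Definitions and main result}\label{sec:def}

Let $P$ consist of the critical points in $J$ and all their forward images, and let $S:=J\cap f^{-1}(P)$. These sets are finite, possibly empty, and $f(S)\subseteq P\subseteq S$. We apply Lemma \ref{lem:monomial} to $S$; the conjugacy respects Julia sets, critical points and multipliers. Fix $r\in|K^\times|$ with $r<1$, so small that
\begin{itemize}
\item formula \eqref{eq:monomial} holds for $p\in S$ and $|u|\le r$;
\item the disks $D(p,r)$, $p\in S$, are pairwise disjoint, and $f(D(p,r))$ meets none of them except $D(f(p),r)$.
\end{itemize}
Set
$$W:=\bigcup_{p\in P}D(p,r),\qquad X:=J\setminus W.$$
Then $X$ is compact, is open in $J$, and contains no critical point.

Let $\Jhat$ be the space of bi-infinite orbits $(x_n)_{n\in\ZZ}$ of $f$ in $J$. Let $\Jhat^*$ consist of those that visit $X$ at infinitely many positive and infinitely many negative times. For a graph $G$ with a set of marked vertices, define $\Sigma_G^*\subseteq\Sigma_G$ in the same way, using visits to the marked set.

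\begin{proposition}\label{prop:graph}
There is a finite directed graph $G$ with a set of marked vertices such that the following hold.
\begin{enumerate}
\item There is a continuous bijection $\Jhat^*\to\Sigma_G^*$ commuting with the shifts.
\item The paths in $\Sigma_G$ that avoid the marked vertices form a finite number $c$ of periodic orbits, all of the same length $N$.
\item The orbits in $\Jhat$ that avoid $X$ are the cycles in $P$.
\end{enumerate}
\end{proposition}

We describe the branches of the first return map to $X$ in \S\ref{sec:branches}, code and count them in \S\ref{sec:symbolic}, and build $G$ in \S\ref{sec:proof}.

\subsection{Dynamics along the critical orbits}\label{sec:branches}

Fix $p\in S$. Composing the monomials in \eqref{eq:monomial} at $p,f(p),\dots,f^{n-1}(p)$ gives a monomial $B_nu^{d_n}$, with $B_0=d_0=1$. Let $|u|\le r$ and $n\ge1$. By induction and the choice of $r$,
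\begin{equation}\label{eq:stay}
f^\nu(p+u)\in W\ \text{ for }0<\nu<n\quad\Longleftrightarrow\quad|B_\nu u^{d_\nu}|\le r\ \text{ for }0<\nu<n,
\end{equation}
and when these conditions hold,
\begin{equation}\label{eq:orbit}
f^\nu(p+u)=f^\nu(p)+B_\nu u^{d_\nu}\qquad\text{for }0\le\nu\le n.
\end{equation}
Cycles in $J$ are repelling, so the orbit of $p$ meets each critical point at most once. Hence each $d_n$ divides $M:=\prod_{q\in P}m_q$, and $|d_n|\ge|M|>0$. If $f^\ell(p)$ is periodic, with period $s$ and multiplier $\lambda$, then
\begin{equation}\label{eq:B}
d_n=d_\ell\quad\text{and}\quad B_{n+s}=\lambda B_n\qquad\text{for }n\ge\ell.
\end{equation}
As $|\lambda|>1$, we get $|B_nu^{d_n}|\to\infty$ for $u\ne0$. Consequently, \emph{a forward orbit contained in $W$ is contained in $P$.}

For $x\in X$, let $\tau(x):=\inf\{n\ge1:f^n(x)\in X\}$. By the last observation, $\tau(x)=\infty$ exactly when $x\in X\cap S$.

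\begin{lemma}\label{lem:branch}
There is $\eps\in|K^\times|$ such that each $x\in X$ with $n=\tau(x)<\infty$ lies in a disk $Q$ with the following properties:
\begin{enumerate}
\item $f,f^2,\dots,f^n$ are scaling on $Q$, and $f^n(Q)=D(f^n(x),\eps)$;
\item $f^\nu(Q)\subseteq W$ for $0<\nu<n$, while $Q$ and $f^n(Q)$ are disjoint from $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $X$ by finitely many disks, disjoint from $W$, on which $f$ is scaling. Let $\delta\in(0,r]$ be a lower bound for the radii of their images, and take $\eps<|M|^2\delta$. Put $y=f^n(x)$. Since $\eps<r$, the disk $D(y,\eps)$ is disjoint from $W$. We will find a disk $E\ni f(x)$ of radius less than $\delta$ such that the iterates $f^\nu$, $\nu\le n-1$, are scaling on $E$, with $f^\nu(E)\subseteq W$ for $0\le\nu<n-1$ and $f^{n-1}(E)=D(y,\eps)$. The preimage of $E$ in a disk of the cover containing $x$ is then the required $Q$.

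If $n=1$, take $E=D(y,\eps)$. Otherwise $f(x)=p+u$ with $p\in P$ and $0<|u|\le r$. Write $B=B_{n-1}$ and $d=d_{n-1}$. Since $y\notin W$, \eqref{eq:orbit} gives $|Bu^d|>r$, so
$$\eta:=\frac{\eps}{|dBu^d|}<\frac{|M|\delta}{r}\le|M|\le1.$$
Let $E:=\{p+u(1+z):|z|\le\eta\}$, a disk of radius $\eta|u|<\delta$. As $|1+z|=1$, \eqref{eq:stay} and \eqref{eq:orbit} show that $f^\nu(E)\subseteq W$ for $0\le\nu<n-1$, and that
$$f^\nu(p+u(1+z))=f^\nu(p)+B_\nu u^{d_\nu}(1+z)^{d_\nu}\qquad\text{for }0\le\nu\le n-1.$$
The polynomial $(1+z)^{d_\nu}-1-d_\nu z$ is $\eta$-Lipschitz on $D(0,\eta)$, and $\eta<|d_\nu|$. By Lemma \ref{lem:scaling}, these iterates are scaling on $E$, and $f^{n-1}(E)$ has radius $\eta|dBu^d|=\eps$.
\end{proof}

Call these disks $Q$ \emph{branches}. Two branches that meet have the same $n$ by (2), and hence the same image by (1). They are nested and $f^n$ is injective on the larger one, so they are equal. We may therefore define the \emph{first return map} $R$ on the union of the branches by $R|_Q:=f^n$. By Lemma \ref{lem:julia}(1), it maps $Q\cap X$ homeomorphically onto $R(Q)\cap X$.

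\subsection{Symbolic dynamics of the first return map}\label{sec:symbolic}

There may be infinitely many branches, but they have only finitely many images. This is enough for a Markov structure.

\begin{lemma}\label{lem:markov}
There are a finite partition $X=X_1\sqcup\dots\sqcup X_k$ and a partition of $X\setminus S$ into sets called \emph{cells}, all pieces being nonempty and clopen in $X$, with the following properties.
\begin{enumerate}
\item Each cell lies in one branch and in one $X_i$, and $R$ maps it homeomorphically onto some $X_j$.
\item If $Z_0,Z_1,\dots$ are cells with $Z_{\nu+1}\subseteq R(Z_\nu)$ for all $\nu$, then exactly one point $x$ satisfies $R^\nu(x)\in Z_\nu$ for all $\nu\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only finitely many disks of radius $\eps$ meet $X$. For each such disk $E$, form the sequence $E,R(E),R^2(E),\dots$, ending with the first disk that is not contained in a branch. The sequence does end, by Lemma \ref{lem:julia}(3). Let $\Ccal$ be the finite family of all disks in these sequences. For $E\in\Ccal$ and a branch $Q$ meeting $E$, the intersection $E\cap Q$ is $Q$ or $E$. In both cases $R(E\cap Q)\in\Ccal$.

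Call two points of $X$ equivalent if they lie in the same members of $\Ccal$, and let $X_1,\dots,X_k$ be the classes. Let $Q$ be a branch and $\psi:=(R|_Q)^{-1}$. Since $R(Q)\in\Ccal$, the set $R(Q)\cap X$ is a union of classes. For $y$ in this set and $E\in\Ccal$, we have $\psi(y)\in E$ if and only if $y\in R(E\cap Q)$. Hence $\psi$ maps each class $X_j\subseteq R(Q)$ into a single class. The sets $\psi(X_j)$, over all such pairs $Q$ and $X_j$, are the cells. This proves (1).

In (2), the first finitely many conditions on $x$ define a nonempty compact set, by (1). So $x$ exists. If $x'\ne x$ were another solution, put $D:=D(x,|x-x'|)$. By induction, $R^\nu(D)$ would be the smallest disk containing $R^\nu(x)$ and $R^\nu(x')$, and so would lie in the branch containing $Z_\nu$. All iterates of $f$ would then be scaling on $D$, contrary to Lemma \ref{lem:julia}(3).
\end{proof}

A cell $Z$ has \emph{type} $(i,j,n)$ if $Z\subseteq X_i$, $R(Z)=X_j$ and $\tau=n$ on $Z$. Let $a_{ij}(n)$ be the number of cells of this type.

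\begin{lemma}\label{lem:periodic}
The numbers $a_{ij}(n)$ are finite, and are eventually periodic in $n$.
\end{lemma}

\begin{proof}
Fix $y\in X_j$. By Lemma \ref{lem:markov}(1),
$$a_{ij}(n)=\#\{x\in X_i:\tau(x)=n,\ f^n(x)=y\},$$
which is finite. The compact sets $\{x\in X_i:\tau(x)\ge n\}$ decrease to the finite set $X_i\cap S$. So for large $n$ the points being counted lie in any prescribed neighborhood of $X_i\cap S$. It therefore suffices to fix $p\in X_i\cap S$ and to count those in one disk $D(p,r')$ of our choice.

Take $\ell\ge1$, $s$ and $\lambda$ as in \eqref{eq:B}, and put $d=d_\ell$. Choose $r'\le r$ so that $D(p,r')\cap J\subseteq X_i$, and so that $|B_\nu u^{d_\nu}|\le r$ whenever $|u|\le r'$ and $\nu<\ell$. Let $n\ge\ell+s$ run through one residue class modulo $s$. Then $v:=y-f^n(p)$ is constant, and it is nonzero because $y\notin P$. By \eqref{eq:stay} and \eqref{eq:orbit}, each point $p+u\in D(p,r')$ that we count satisfies
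\begin{equation}\label{eq:count}
B_nu^d=v,\qquad|u|\le r',\qquad|vB_\nu/B_n|\le r\quad\text{for }\ell\le\nu<n.
\end{equation}
Conversely, let $u$ satisfy \eqref{eq:count}. Then $f^\nu(p+u)\in W$ for $0<\nu<n$, and $f^n(p+u)=y$. Moreover $(f^n)'(p+u)=dB_nu^{d-1}\ne0$, so $p+u\in J$ by Lemma \ref{lem:julia}(1). Thus $p+u$ lies in $X_i$ and is counted.

Since $|B_n|\to\infty$, the second condition in \eqref{eq:count} follows from the first for large $n$. The third does not involve $u$. By \eqref{eq:B} it needs testing only for $n-s\le\nu<n$, and so it is the same for all $n$ in the residue class. Finally, $B_{n+sd}=\lambda^dB_n$, so $u\mapsto u/\lambda$ is a bijection from the solutions of $B_nu^d=v$ to those of $B_{n+sd}u^d=v$. Hence the count eventually has period $sd$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:zeta}}\label{sec:proof}

\begin{proof}[Proof of Proposition \ref{prop:graph}]
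By Lemma \ref{lem:periodic}, there is $N\ge2$ such that $a_{ij}(n+N)=a_{ij}(n)$ for all $i,j$ and all $n\ge N$. Start with marked vertices $1,\dots,k$. For all $i,j$ and $1\le n<2N$, join $i$ to $j$ by $a_{ij}(n)$ directed paths of length $n$, each with its own new interior vertices. If $n\ge N$, attach a new directed cycle of length $N$ at one interior vertex of each of these paths. This is the graph $G$.

A bi-infinite path avoiding the marked vertices must run forever around one attached cycle, which gives (2). An orbit in $\Jhat$ avoiding $X$ lies in $W$, hence in the finite set $P$ by \S\ref{sec:branches}, and so it is periodic. This gives (3).

An \emph{excursion} is a path from a marked vertex to a marked vertex, with no marked vertex in between. Each turn around an attached cycle adds $N$ to its length. So for every $n\ge1$ there are exactly $a_{ij}(n)$ excursions of length $n$ from $i$ to $j$. Choose any bijection between them and the cells of type $(i,j,n)$.

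Given $(x_n)\in\Jhat^*$, cut it at its visits to $X$. Between two consecutive visiting times $n<n'$, insert the excursion assigned to the cell containing $x_n$; it has length $n'-n$. The result is a path in $\Sigma_G^*$. This map commutes with the shifts, and it is continuous because cells are open in $J$.

Conversely, cut a path in $\Sigma_G^*$ at the successive times $n_\nu$, $\nu\in\ZZ$, at which it visits a marked vertex. Its excursions give cells $Z_\nu$ with $Z_{\nu+1}\subseteq R(Z_\nu)$. By Lemma \ref{lem:markov}(2), there is a unique point $x_{n_\nu}$ with itinerary $Z_\nu,Z_{\nu+1},\dots$, and uniqueness gives $R(x_{n_\nu})=x_{n_{\nu+1}}$. These points determine the unique preimage of the path. This proves (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zeta}]
The repelling cycles are the cycles in $J$. By Proposition \ref{prop:graph}, those outside $P$ correspond bijectively, with the same lengths, to the periodic orbits of $\Sigma_G$ other than $c$ orbits of length $N$. In particular, each $\mathrm{Fix}^*(K,\phi^n)$ is finite. If $A$ is the adjacency matrix of $G$, comparing the products over cycles gives
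\begin{equation}\label{eq:zeta}
\zeta_\phi(K,t)=\frac{(1-t^N)^c}{\det(I-tA)\prod_{\text{cycles }\gamma\subseteq P}(1-t^{\#\gamma})}.
\end{equation}
(If $X$ is empty, then so is $G$, and the determinant is $1$.) The monic greatest common divisor of the numerator and the denominator is a product of cyclotomic polynomials. Dividing by it, and moving a sign to the denominator, gives the required form.
\end{proof}

\section{Entropy}\label{sec:ent}

We compute the entropy from the graph $G$ in \S\ref{sec:weak}. In \S\ref{sec:real} we realize an arbitrary graph by a polynomial.

\subsection{The entropy of a subhyperbolic map}\label{sec:weak}

\begin{proposition}\label{prop:weak}
If $\phi\in K(z)$ is subhyperbolic with compact Julia set, then $\exp(\hh(\phi,K))$ is a weak Perron number.
\end{proposition}

\begin{proof}
Since $1$ is a weak Perron number, we may assume $J\ne\emptyset$. Let $\mu$ be an ergodic invariant probability measure on $\Jhat$. If $\mu\{x_0\in X\}>0$, then $\mu(\Jhat^*)=1$ by the ergodic theorem. Otherwise $\mu$ is carried by a finite set, by Proposition \ref{prop:graph}(3), and has entropy $0$. In the same way, Proposition \ref{prop:graph}(2) shows that every ergodic measure of positive entropy on $\Sigma_G$ is carried by $\Sigma_G^*$.

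The map $\Jhat^*\to\Sigma_G^*$ is a continuous bijection between Borel subsets of compact metric spaces, so it is a Borel isomorphism by the Lusin-Souslin theorem. It therefore matches the ergodic measures of positive entropy of the two systems and preserves their entropies. By the variational principle, $\hh(\phi,K)$ is the entropy of $\Sigma_G$. This is $0$ if $\Sigma_G$ is empty, and otherwise it is the logarithm of the weak Perron number $\rho(A)$.
\end{proof}

\subsection{Polynomials with prescribed dynamics}\label{sec:real}

\begin{proposition}\label{prop:real}
Suppose that $K$ is discretely valued, and let $G$ be any finite directed graph with at least one edge. There is a hyperbolic polynomial $\phi\in K[z]$, of degree at least $2$, whose Julia set is compact and on which $\phi$ is topologically conjugate to the one-sided edge shift of $G$.
\end{proposition}

\begin{proof}
Let $\pi$ be a uniformizer. Write $e_-$ and $e_+$ for the initial and terminal vertices of an edge $e$. Choose pairwise disjoint disks $V_v=D(c_v,1)$ indexed by the vertices, and pairwise distinct points $a_e\in V_{e_-}$ indexed by the edges. Let $g$ be the Lagrange interpolation polynomial with $g(a_e)=c_{e_+}$. We take
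\begin{equation}\label{eq:poly}
\phi(z):=g(z)+q(z)+\bigl(\pi\,q(z)^2\bigr)^m,\qquad\text{where }q(z):=\pi^{-L}\prod_e(z-a_e),
\end{equation}
choosing first $L$ and then $m\ge1$ large.

The product $\prod_e(z-a_e)$ is scaling on a small disk around each $a_e$, and it is bounded away from $0$ outside these disks. So for large $L$ the set $U:=\{z\in K:|q(z)|\le1\}$ is a disjoint union of disks $D_e$, with $a_e\in D_e\subseteq V_{e_-}$, and $q$ is scaling from $D_e$ onto $D(0,1)$. Its ratio $\kappa_e$ tends to infinity with $L$. Fix $L$ so that each $\kappa_e$ exceeds both $1$ and the Lipschitz constant of $g$ on $\bigcup_vV_v$. On $D_e$, the last term of $\phi$ has Lipschitz constant at most $|\pi|^m\kappa_e$. By Lemma \ref{lem:scaling}, $\phi$ is scaling from $D_e$ onto $V_{e_+}$ with ratio $\kappa_e>1$, whatever $m$ is.

Next choose $b>0$ such that $|z|\le b$ on $U$. Since $\deg g<\deg q$ and $\deg q\ge1$, there is a constant $C$ with
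$$\max\{|g(z)|,\,|q(z)|,\,2|z|,\,2b\}\le C|q(z)|\qquad\text{for }z\in K\setminus U.$$
For such $z$, discreteness gives $|q(z)|\ge|\pi|^{-1}$, so $|\pi q(z)^2|^m\ge|q(z)|^m\ge|\pi|^{1-m}|q(z)|$. Fix $m$ with $|\pi|^{1-m}>C$. Then the last term of $\phi$ dominates, and $|\phi(z)|>2\max\{|z|,b\}$ on $K\setminus U$. Hence the iterates converge to $\infty$ uniformly on the open set $\PP^1(K)\setminus U$, and
$$\Jcal(\phi,K)\subseteq\Lambda:=\{z:\phi^n(z)\in U\text{ for all }n\ge0\}.$$

The disk $\phi(D_e)$ contains $D_{e'}$ if $e_+=e'_-$, and is disjoint from it otherwise. So the set of points with $\phi^\nu(z)\in D_{e_\nu}$ for $0\le\nu<n$ is nonempty exactly when $e_0\cdots e_{n-1}$ is a path. In that case it is a disk of radius at most $(\min_e\kappa_e)^{-n}$, which $\phi^n$ maps onto some $V_v$. As $K$ is complete, itineraries conjugate $\phi|_\Lambda$ to the one-sided edge shift, and in particular $\Lambda$ is compact. The same disks show that the iterates are not equicontinuous at any point of $\Lambda$. Thus $\Jcal(\phi,K)=\Lambda$. Finally, $\phi$ is hyperbolic because $|\phi'|>1$ on $U$.
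\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
One direction is Proposition \ref{prop:weak}. For the other, let $\lambda$ be a weak Perron number. By Lind's theorem it is the spectral radius of the adjacency matrix of a finite directed graph. Proposition \ref{prop:real}, applied to this graph, gives a hyperbolic polynomial with compact Julia set and entropy $\log\lambda$.
\end{proof}

\section{Examples}\label{sec:ex}

The count in Lemma \ref{lem:periodic} shows how roots of unity in $K$ enter the zeta function. Let $p$ be a prime, let $m\ge2$ be prime to $p$, and consider
$$\phi(z)=\frac{z(1-z)^m}{p}\in\QQ_p[z].$$
The field $\QQ_p$ contains exactly $w:=\gcd(m,p-1)$ solutions of $\omega^m=1$.

Put $E_k:=p^k(1+p\ZZ_p)$ for $k\ge0$. For $k\ge1$, the map $\phi$ is scaling from $E_k$ onto $E_{k-1}$. Every nonzero point outside $\bigcup_kE_k$ escapes to $\infty$, and this includes the critical point $1/(m+1)$. The critical point $1$ maps to the repelling fixed point $0$. So $\phi$ is subhyperbolic, with $P=\{0,1\}$.

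For $u\in p\ZZ_p$, we have $\phi(1-u)\in E_k$ if and only if $u^m\in E_{k+1}$. By Hensel's lemma, this means that $k+1=mj$ and $u\in\omega E_j$, for some $j\ge1$ and some $\omega$ with $\omega^m=1$. Hence the first return map to $E_1$ has exactly $w$ branches with return time $mj$ for each $j\ge1$, and each is scaling onto $E_1$.

The argument of \S\ref{sec:proof} now applies with $\Jcal(\phi,\QQ_p)\cap E_1$ in place of $X$. The graph has one marked vertex, lying on $w$ closed paths of length $m$, each of which carries an attached cycle of length $m$. Here $\det(I-tA)=(1-t^m)^{w-1}(1-(w+1)t^m)$, so \eqref{eq:zeta} and \S\ref{sec:weak} give
$$\zeta_\phi(\QQ_p,t)=\frac{1+t+\dots+t^{m-1}}{1-(w+1)t^m},\qquad\hh(\phi,\QQ_p)=\frac{\log(w+1)}{m}.$$
For $m=2$ these are $(1+t)/(1-3t^2)$ and $\log\sqrt3$, the values found in \cite[\S5.2]{HNW} for the similar map $z(z-1)^2/(8p)$ with $p$ odd.

\end{document}
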